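# Tuning by SURE matches the oracle along the whole regularization path, for every design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degrees-of-freedom formulas are derived so that a regularization parameter can be chosen by minimizing Stein's unbiased risk estimate (SURE). Unbiasedness at each fixed parameter does not show that this choice is good. We prove that it is, with no assumption on the design or the signal, and with the minimum taken over all λ > 0. For the Lasso, the selected fit is as close to the truth as the best fit on the realized path, up to a polylogarithmic additive term. For every convex semialgebraic penalty with a description of size N ≥ n, the excess squared loss is O(√N log^{3/2} N). This covers the group Lasso, total variation and the nuclear norm. A counterexample shows that √N is optimal up to logarithms for all n ≤ N ≤ n², and that convexity alone is not enough.

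## 1. Introduction

### 1.1 The problem

We observe $Y=\mu+\varepsilon$, where $\varepsilon\sim N(0,\mathrm{Id}_n)$ and $\mu\in\mathbb R^n$ is arbitrary. The noise variance is known and is scaled to one. For a fixed matrix $X\in\mathbb R^{n\times p}$ and a convex function $J:\mathbb R^p\to\mathbb R$, let
$$f_\lambda(y)=X\hat\beta,\qquad \hat\beta\in\operatorname*{argmin}_\beta\ \tfrac12\|y-X\beta\|^2+\lambda J(\beta),\qquad \lambda>0 .$$
We assume that minimizers exist, as they do when $J$ is coercive or a seminorm. The fit $f_\lambda(y)$ is then unique. Define
$$L_\lambda=\|f_\lambda(Y)-\mu\|^2,\qquad L_*=\inf_{\lambda>0}L_\lambda,\qquad \mathrm{SURE}_\lambda=\|Y-f_\lambda(Y)\|^2+2\,\mathrm{df}_\lambda-n .$$
Here $\mathrm{df}_\lambda$ is the divergence of $f_\lambda$ at $Y$; conventions at kinks are given below. Let $\hat\lambda$ be any value with
$$\mathrm{SURE}_{\hat\lambda}\le\inf_{\lambda>0}\mathrm{SURE}_\lambda+1 .$$
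The slack is there because the infimum need not be attained.

Vaiter, Deledalle, Fadili, Peyré and Dossal [18] compute $\mathrm{df}_\lambda$ for partly smooth penalties, extending [21, 16]. Under their hypotheses, Stein's lemma [14] makes the resulting SURE unbiased for each fixed $\lambda$. They then choose $\lambda$ by minimizing it and support this choice by simulations. We answer the question behind that programme: **is $L_{\hat\lambda}$ close to $L_*$?**

For the Lasso, SURE is Mallows' $C_p$. Loubes and Massart [10] raised the question of its validity in their discussion of least angle regression. Tibshirani and Rosset [15] posed the related problem of bounding the *excess optimism* $\mathbb E(L_{\hat\lambda}-\mathrm{SURE}_{\hat\lambda})$. The main obstacle is that $\lambda\mapsto\mathrm{df}_\lambda$ is discontinuous. A Lasso path can have exponentially many pieces [11].

### 1.2 Previous results

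The strongest results I know of are the following.

- **Linear estimators.** Optimality of $C_p$ is classical (Li [9], Kneip [8]).
- **Orthogonal design.** For soft thresholding, Donoho and Johnstone [6] control SURE uniformly over thresholds up to $\sqrt{2\log n}$, with error $O(\sqrt n\log^{3/2}n)$.
- **Lasso with fixed design.** Zhang, Li and Tsai [20] and Flynn, Hurvich and Simonoff [7] prove loss efficiency. The conditions in [7] require $p/n\to0$, a well-conditioned design, a misspecified model, and a range of $\lambda$ on which shrinkage is negligible.
- **Lasso with random design.** Miolane and Montanari [12] justify SURE tuning on a compact interval of $\lambda$, for i.i.d. Gaussian designs with $p\asymp n$.
- **General nonlinear estimators.** Bellec and Zhang [4] prove oracle inequalities for selection among finitely many Lipschitz estimators. Their second-moment method gives a remainder that is polynomial in the number of candidates. Barnhard [1] treats parametric families under smoothness conditions on the estimators.

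None of these covers the whole path of a nonsmooth penalty with a general design.

### 1.3 New results

Throughout, $C$ denotes an absolute constant that may change from line to line, and $C_0$ is a sufficiently large absolute constant. The error of SURE, apart from a term that does not depend on $\lambda$, is
$$\Delta_\lambda:=\mathrm{SURE}_\lambda-L_\lambda-(\|\varepsilon\|^2-n)=2\big(\mathrm{df}_\lambda-\langle\varepsilon,f_\lambda(Y)-\mu\rangle\big).$$

**Theorem 1 (Lasso).** *Let $J(\beta)=\sum_jw_j|\beta_j|$ with $w_j\ge0$. Let $\mathrm{df}_\lambda$ be the rank of the columns of $X$ in the support of any solution. For all $X$, $\mu$ and $\ell\ge C_0\log(2np)$, the following hold with probability at least $1-e^{-\ell}$.*

*(a) Simultaneously for all $\lambda>0$ with $L_\lambda\le e^\ell$,*
$$|\Delta_\lambda|\le C\ell\log(\ell+L_\lambda)\,(1+\sqrt{L_\lambda}),\qquad \mathrm{df}_\lambda\le C\big(L_\lambda\log(2p)+\ell\big).$$

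*(b) The tuned Lasso satisfies*
$$\|f_{\hat\lambda}(Y)-\mu\|\le\inf_{\lambda>0}\|f_\lambda(Y)-\mu\|+C\ell\log\big(\ell+\min(L_*,n)\big).$$

When the active columns are linearly independent, $\mathrm{df}_\lambda$ is the usual number of nonzero coefficients. Part (b) shows that, as $np\to\infty$, we have $L_{\hat\lambda}/L_*\to1$ in probability whenever
$$L_*\big/\big(\log(np)\log\log(np)\big)^2\to\infty\quad\text{in probability}.$$
No sparsity, eigenvalue condition, column normalization or correct specification is needed.

For general penalties, say that $J$ has **size at most $N$** if the graph $\{(\beta,z):z\in\partial J(\beta)\}$ is a coordinate projection of a subset of $\mathbb R^N$ defined by a Boolean combination of sign conditions on at most $N^2$ real polynomials of degree at most $N$. The coefficients are unrestricted. The standard penalties of [18] have linear size:

- For $J=\sum_b\|D_b^\top\beta\|$ with $D\in\mathbb R^{p\times q}$, the size is $O(p+q)$. Use $z=Dw$, $D_b^\top\beta=t_bw_b$, $t_b\ge0$, $\|w_b\|^2\le1$ and $t_b(1-\|w_b\|^2)=0$. This includes the generalized Lasso, the group Lasso and total variation.
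- For the $\ell^\infty$ norm, the size is $O(p)$. Use $\pm z_j\le w_j$, $\sum_jw_j\le1$ and $\pm\beta_j\le\langle z,\beta\rangle$.
- For the nuclear norm on $p_1\times p_2$ matrices with $p_1\le p_2$, the size is $O(p_1p_2)$. Use $\beta=UV^\top$, $\mathrm{Id}-zz^\top=WW^\top$ and $2\langle z,\beta\rangle=\|U\|_F^2+\|V\|_F^2$, where $U,V,W$ have $p_1$ columns.

A *limiting Jacobian* of $f_\lambda$ at $y$ is a limit of $\nabla f_\lambda(y_k)$ along differentiability points $y_k\to y$. One always exists. It equals the Jacobian wherever $f_\lambda$ is $C^1$, in particular wherever the formula of [18] applies.

**Theorem 2 (semialgebraic penalties).** *Let $J$ have size at most $N$, with $N\ge n$. Let $\mathrm{df}_\lambda$ be the trace of any limiting Jacobian of $f_\lambda$ at $Y$. For $\ell\ge C_0\log(2N)$, put*
$$\rho=\sqrt N\log^{3/2}(2N)+\sqrt{n\ell}+\ell .$$
*For all $X$ and $\mu$, with probability at least $1-e^{-\ell}$,*
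$$|\Delta_\lambda|\le C\big(\rho+\sqrt{\ell L_\lambda}\big)\quad\text{for all }\lambda>0\text{ with }L_\lambda\le e^\ell,$$
*and $L_{\hat\lambda}\le L_*+C\rho$.*

When $N=O(n)$, this is the order $\sqrt n\log^{3/2}n$ that was known for orthogonal soft thresholding. It now holds for every design and every such penalty.

**Theorem 3 (sharpness).** *For $n\ge m\ge2$, there are a design with $m$ orthonormal columns and a coercive convex penalty of size at most $Cm^2$ with the following property. When $\mu=0$, we have $L_*=0$, while $L_{\hat\lambda}\ge m/5$ with probability tending to one as $m\to\infty$.*

Taking $m\asymp\sqrt N$ shows that Theorem 2 is optimal up to logarithms throughout $n\le N\le n^2$. Taking $m=n$ shows that SURE tuning can be inconsistent for a convex penalty.

**Corollary 4 (excess risk and excess optimism).** *For measurable choices of $\hat\lambda$ and $\mathrm{df}_{\hat\lambda}$, both $\mathbb E(L_{\hat\lambda}-L_*)$ and $|\mathbb E(L_{\hat\lambda}-\mathrm{SURE}_{\hat\lambda})|$ are at most*

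- *$C\log^2(2np)\sqrt{\mathbb EL_*}+C\log^4(2np)$ in the setting of Theorem 1;*
- *$C\sqrt N\log^{3/2}(2N)$ in the setting of Theorem 2.*

### 1.4 Method

The proof replaces continuity of $\mathrm{df}_\lambda$ by a rigidity property. If two fits on the path are within $e^{-x}$ of each other, then their Jacobians differ in only about $K/x$ directions, where $K$ measures complexity.

A change of variables shows that such a difference contributes about $\sqrt{(K/x)\,x}=\sqrt K$ to the error of SURE, even after a union bound over $e^{O(x)}$ pairs. Doubling $x$ at each step, we need only $O(\log K)$ steps. Data-dependent nets remove all dependence on $X$, on $\mu$ and on the range of $\lambda$.

## 2. Preliminaries

For a matrix $M$, we write $s_1(M)\ge s_2(M)\ge\cdots$ for its singular values, padded with zeros, and $\|M\|_*$ for their sum.

### Reduction to a surjective design

The case $X=0$ is trivial. Otherwise, project the model onto the column space of $X$, and let $\mu^\perp$ be the discarded part of $\mu$. This has the following effects:

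- $\mathrm{df}_\lambda$ and the admissible values of $\hat\lambda$ are unchanged;
- every $L_\lambda$ decreases by $\|\mu^\perp\|^2$;
- every $\Delta_\lambda$ changes by the same centered term, of absolute value $2|\langle\varepsilon,\mu^\perp\rangle|$.

With probability at least $1-e^{-2\ell}$, the last term is at most $6\sqrt\ell\,\|\mu^\perp\|\le6\sqrt{\ell L_\lambda}$. Also, $\sqrt{a+c}-\sqrt{b+c}\le\sqrt a-\sqrt b$ for $a\ge b\ge 0$ and $c\ge0$. It therefore suffices to prove Theorems 1 and 2 and Corollary 4 when $X$ has rank $n$. We assume this through Section 5.

### The path

The function $\bar J(z)=\inf\{J(\beta):X\beta=z\}$ is finite and convex, and $f_\lambda$ is the proximal map of $\lambda\bar J$. We use these standard facts about proximal maps [3]:

- $y-f_\lambda(y)\in\lambda\,\partial\bar J(f_\lambda(y))$.
- $f_\lambda$ is the gradient of a convex function. Both $f_\lambda$ and $\mathrm{Id}-f_\lambda$ are 1-Lipschitz. Limiting Jacobians are symmetric and satisfy $0\preceq A\preceq\mathrm{Id}$.
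- $\|f_a(y)-f_b(y)\|\le|1-a/b|\,\|y-f_b(y)\|$, and $f_\lambda(y)\to y$ as $\lambda\downarrow0$.

**Lemma 5.** *Let $Q$ be differentiable and $\kappa$-strongly convex. Suppose $-\nabla Q(z_b)\in b\,\partial\bar J(z_b)$ for $b$ in some set of positive numbers. Then, for $b<b'$ in that set,*
$$\tfrac\kappa2\|z_b-z_{b'}\|^2\le Q(z_{b'})-Q(z_b),\qquad Q(z_b)-\min Q\le\frac{\|\nabla Q(z_b)\|^2}{2\kappa}.$$

*Proof.* The point $z_b$ minimizes $Q+b\bar J$. Adding the optimality inequalities for $b$ and $b'$ gives $\bar J(z_{b'})\le\bar J(z_b)$. Hence
$$\langle\nabla Q(z_b),z_{b'}-z_b\rangle\ge b\big(\bar J(z_b)-\bar J(z_{b'})\big)\ge0 .$$
Both claims now follow from strong convexity. ∎

Take $Q=\frac12\|y-\cdot\|^2$. Then $R_\lambda(y):=\|y-f_\lambda(y)\|^2$ is nondecreasing in $\lambda$, and
$$\|f_a(y)-f_b(y)\|^2\le|R_a(y)-R_b(y)|.\tag{1}$$

Comparing $\hat\lambda$ with $\lambda\downarrow0$, and using $0\le\mathrm{df}_\lambda\le n$, gives $R_{\hat\lambda}(Y)\le2n+1$. Together with the definition of $\Delta_\lambda$, this yields
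$$\sqrt{L_{\hat\lambda}}\le\|\varepsilon\|+\sqrt{2n+1},\qquad L_{\hat\lambda}-L_*\le1+2\sup\{|\Delta_\lambda|:L_\lambda\le L_{\hat\lambda}\}.\tag{2}$$

### Scales

Set
$$B=e^\ell,\qquad x_i=100\cdot2^i\ell,\qquad \eta_i=e^{-x_i}\qquad(i\ge0).$$
Thus $\eta_{i+1}=\eta_i^2$ and $B^{100}\le\eta_i^{-1}$. Since $C_0$ is large, $B$ exceeds $n$, $4p$ and the absolute constants that occur below. Put
$$\Omega=\{y:\|y-\mu\|\le B\},\qquad \Lambda=\{\lambda>0:\|\mu-f_\lambda(\mu)\|\le2B\}.$$
The set $\Lambda$ is a nonempty deterministic interval, possibly unbounded. By the Lipschitz bounds,
$$\|y-f_\lambda(y)\|\le3B,\qquad\|f_\lambda(y)-\mu\|\le3B\qquad(y\in\Omega,\ \lambda\in\Lambda).\tag{3}$$

We use the tail bound $\mathbb P(\chi_d^2>2d+3t)\le e^{-t}$. It shows that
$$\|\varepsilon\|^2\le2n+6\ell\tag{4}$$
with probability at least $1-e^{-2\ell}$. On this event, $Y\in\Omega$, every $\lambda$ with $L_\lambda\le e^\ell$ lies in $\Lambda$, and (2) gives $L_{\hat\lambda}\le C(n+\ell)\le e^\ell$.

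## 3. Concentration on data-dependent nets

This section uses only convexity of $J$. For a Lipschitz map $g:\mathbb R^n\to\mathbb R^n$, define the random variables
$$\delta(g)=\langle\varepsilon,g(Y)\rangle-\operatorname{tr}\nabla g(Y),\qquad V(g)=\|g(Y)\|^2+\|\nabla g(Y)\|_F^2 .$$
The next lemma is a finite-dimensional consequence of the Gaussian change of variables associated with Ramer [13]; see also [17].

**Lemma 6.** *Suppose $tg$ is $\frac12$-Lipschitz, and let $\Phi=\mathrm{Id}-tg$. For every Borel set $E$,*
$$\mathbb E\big[\mathbf 1_E(Y)\,e^{t\delta(g)-t^2V(g)}\big]\le\mathbb P\big(Y\in\Phi(E)\big).$$

*Proof.* The map $\Phi$ is a bi-Lipschitz bijection. By change of variables, the right side equals
$$\mathbb E\Big[\mathbf 1_E(Y)\,e^{t\langle\varepsilon,g(Y)\rangle-t^2\|g(Y)\|^2/2}\det\big(\mathrm{Id}-t\nabla g(Y)\big)\Big].$$
If $s_1(M)\le\frac12$, then $|\operatorname{tr}M^k|\le2^{2-k}\|M\|_F^2$ for $k\ge2$. Therefore
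$$\log\det(\mathrm{Id}-M)=-\sum_{k\ge1}\frac{\operatorname{tr}M^k}{k}\ge-\operatorname{tr}M-\|M\|_F^2 .$$
Apply this with $M=t\nabla g(Y)$. ∎

**Lemma 7 (stable nets).** *For each $i$ there are a finite deterministic set $\mathcal D_i\subset\Lambda$ and subsets $\mathcal N_i(y)\subset\mathcal D_i$, depending measurably on $y\in\Omega$, with two properties.*

1. *For each $\lambda\in\Lambda$, some $a\in\mathcal N_i(y)$ satisfies $\|f_\lambda(y)-f_a(y)\|\le\eta_i$.*
2. *If $S\subset\Omega$ has diameter at most $\eta_i/4$, then $\big|\bigcup_{y\in S}\mathcal N_i(y)\big|\le\eta_i^{-3}$.*

*Proof.* Write $\eta=\eta_i$. For an interval $I\subset\Lambda$, let
$$\omega_I(y)=\sup_{a,b\in I}\|f_a(y)-f_b(y)\| .$$
This function is 2-Lipschitz. By (1), (3) and monotonicity of $R_\lambda$, disjoint intervals satisfy $\sum_I\omega_I(y)^2\le9B^2$ on $\Omega$.

Choose an $\eta/4$-net of $\Omega$ with at most $(1+8B/\eta)^n$ points. For each net point $y'$, partition $\Lambda$ by the value of $\lfloor4R_\lambda(y')/\eta^2\rfloor$. This gives at most $1+36B^2/\eta^2$ intervals, each with $\omega_I(y')\le\eta/2$. The common refinement has at most $\eta^{-5n}$ intervals, and each satisfies $\omega_I\le\eta$ on all of $\Omega$.

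Make these intervals, in order, the leaves of a balanced binary tree. Its depth is at most $Cnx_i$. Identify each node with the union of its leaves, and choose one point in each node. Let $\mathcal D_i$ be the set of chosen points. Let $\mathcal N_i(y)$ consist of the points chosen in the root and in the children of the nodes $I$ with $\omega_I(y)>\eta$.

For property 1, descend towards $\lambda$ and stop at the first node with $\omega_I(y)\le\eta$.

For property 2, fix $y_0\in S$. If $\omega_I(y)>\eta$ for some $y\in S$, then $\omega_I(y_0)>\eta/2$. There are at most $36B^2/\eta^2$ such nodes at each depth. So the union has at most $Cnx_iB^2/\eta^2\le\eta^{-3}$ points. ∎

Define the *links at $y\in\Omega$* to be the following maps:

- the maps $f_b-\mu$ with $b\in\mathcal N_0(y)$, which have level $0$;
- the maps $f_b-f_a$ with $a\in\mathcal N_i(y)$, $b\in\mathcal N_{i+1}(y)$ and $\|f_b(y)-f_a(y)\|\le2\eta_i$, which have level $i$.

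There are countably many possible links, so almost surely all of them are differentiable at $Y$.

**Proposition 8.** *With probability at least $1-e^{-2\ell}$, if $Y\in\Omega$, then for all $i$ every level-$i$ link $g$ at $Y$ satisfies*
$$|\delta(g)|\le C\big(\sqrt{V(g)x_i}+x_i\big).$$

*Proof.* Fix $i$ and $0<|t|\le1/16$. For $(a,b)\in\mathcal D_i\times\mathcal D_{i+1}$, let $E_{ab}$ be the set of $y\in\Omega$ at which this pair defines a level-$i$ link. Put $g_{ab}=f_b-f_a$ and $\Phi_{ab}=\mathrm{Id}-tg_{ab}$. By Lemma 6,
$$\mathbb E\sum_{a,b}\mathbf 1_{E_{ab}}(Y)\,e^{t\delta(g_{ab})-t^2V(g_{ab})}\le\sup_{w\in\mathbb R^n}\#\{(a,b):\Phi_{ab}^{-1}(w)\in E_{ab}\}.\tag{5}$$
Fix $w$. We count the pairs on the right, writing $y_{ab}=\Phi_{ab}^{-1}(w)$.

*Counting $a$.* Each counted pair has $\|y_{ab}-w\|\le2|t|\eta_i\le\eta_i/8$. By Lemma 7, $a$ takes at most $\eta_i^{-3}$ values.

*Counting $b$ for fixed $a$.* The map $\mathrm{Id}+tf_a$ is the gradient of a $\frac{15}{16}$-strongly convex function $\psi$. Its inverse is $\nabla\psi^*$, where $\psi^*$ is the convex conjugate, and this inverse is $\frac{16}{15}$-Lipschitz. Put $z_b=f_b(y_{ab})$. The equation $\Phi_{ab}(y_{ab})=w$ becomes
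$$y_{ab}=\nabla\psi^*(w+tz_b).$$
The map $z\mapsto\nabla\psi^*(w+tz)$ is $\frac1{15}$-Lipschitz. Hence
$$Q(z)=\tfrac12\|z\|^2-t^{-1}\psi^*(w+tz)$$
is $\frac12$-strongly convex, and
$$-\nabla Q(z_b)=y_{ab}-z_b\in b\,\partial\bar J(z_b).$$
So the points $z_b$ lie on a single regularization path, with loss function $Q$.

By (3), $\|\nabla Q(z_b)\|\le3B$. By Lemma 5, the values $Q(z_b)$ lie in an interval of length $9B^2$. Cut this interval into at most $\eta_{i+1}^{-3}$ pieces of length at most $\eta_{i+1}^2/4$. Within one piece, Lemma 5 shows that the points $z_b$ have diameter at most $\eta_{i+1}$. The corresponding points $y_{ab}$ then have diameter at most $\eta_{i+1}/15$. By Lemma 7, each piece accounts for at most $\eta_{i+1}^{-3}$ values of $b$.

Thus (5) is at most $\eta_i^{-3}\eta_{i+1}^{-6}=e^{15x_i}$. For the links $f_b-\mu$, repeat the second count with the constant map $\mu$ in place of $f_a$ and with $\eta_0$ in place of $\eta_{i+1}$. This gives the bound $e^{6x_0}$.

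By Markov's inequality, except with probability $2e^{-x_i}$, all level-$i$ links at $Y$ satisfy
$$t\delta(g)\le t^2V(g)+16x_i .$$
Take a union bound over $i$ and over $t=\pm2^{-j}$ with $4\le j\le2\ell$. The total failure probability is at most $8\ell\sum_ie^{-x_i}\le e^{-2\ell}$.

Every link at $Y$ has $V(g)\le10B^2$. We may therefore choose $|t|$ within a factor of two of $\min\{1/16,\sqrt{x_i/V(g)}\}$, with the sign of $\delta(g)$. This gives the claim. ∎

**Lemma 9 (chaining).** *Assume that $Y\in\Omega$ and that the event of Proposition 8 holds. For $\lambda\in\Lambda$, choose $a_i\in\mathcal N_i(Y)$ with $\|f_\lambda(Y)-f_{a_i}(Y)\|\le\eta_i$, and put $A_i=\nabla f_{a_i}(Y)$. Suppose that a matrix $A$ and a number $K\ge2$ satisfy*
$$\|A-A_i\|_*\le K/x_i+\sqrt K\qquad\text{for all }i.\tag{6}$$
*Then*
$$\big|\langle\varepsilon,f_\lambda(Y)-\mu\rangle-\operatorname{tr}A\big|\le C\Big(\sqrt{(L_\lambda+\operatorname{tr}A_0)\,\ell}+\ell+\sqrt K\log K\Big).$$

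*Proof.* Let $j$ be the first index with $x_j\ge\sqrt K$. Then $j\le C\log K$. The quantity inside the absolute value equals
$$\delta(f_{a_0}-\mu)+\sum_{i<j}\delta(f_{a_{i+1}}-f_{a_i})+\Big[\langle\varepsilon,f_\lambda(Y)-f_{a_j}(Y)\rangle-\operatorname{tr}(A-A_j)\Big].$$
All the maps inside $\delta$ are links at $Y$.

The first has $V\le(\sqrt{L_\lambda}+1)^2+\operatorname{tr}A_0$. By Proposition 8, it contributes the first two terms of the bound.

For $i<j$ we have $x_i<\sqrt K$. Since $s_1(A_{i+1}-A_i)\le1$, (6) gives
$$V(f_{a_{i+1}}-f_{a_i})\le4\eta_i^2+\|A_{i+1}-A_i\|_*\le CK/x_i .$$
So each term of the sum is at most $C\sqrt K$ in absolute value.

Finally, the bracket is at most $B\eta_j+2\sqrt K$ in absolute value, by (6). ∎

## 4. The Lasso

Let $S$ index linearly independent columns of $X$, and let $s\in\{\pm1\}^S$. The associated *piece* is the pair $(P,u)$, where $P$ is the orthogonal projector onto the span of $X_S$ and
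$$u=X_S(X_S^\top X_S)^{-1}(w_js_j)_{j\in S}.$$
There are at most $(2p)^k$ pieces of rank $k$.

Given any solution at $(y,\lambda)$, let $S$ index a basis among its active columns, and let $s$ be their signs. The optimality condition $X_S^\top(y-f_\lambda(y))=\lambda(w_js_j)_{j\in S}$ gives
$$f_\lambda(y)=Py-\lambda u.\tag{7}$$
Here $\operatorname{tr}P$ is the rank of the active columns.

For fixed $\lambda$, the map $f_\lambda$ is thus a continuous selection of finitely many affine maps. Two distinct affine maps agree only on a null set. Off these null sets, $\nabla f_\lambda(y)=P$ for every piece satisfying (7). Almost surely, this holds at $Y$ for all parameters in $\bigcup_i\mathcal D_i$.

**Proposition 10 (rigidity for the Lasso).** *With probability at least $1-e^{-2\ell}$, the following holds for all $i$ and all pieces $(P,u)$, $(P',u')$, of ranks $k,k'$. If*
$$\|(PY-au)-(P'Y-bu')\|\le\eta_i\quad\text{for some }a,b\in\mathbb R,\tag{8}$$
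*then*
$$\|P-P'\|_*\le5+2(k+k')\log(4p)/x_i .$$

*Proof.* Fix $i$ and the two pieces. Let $M=P-P'$, and let $m$ be the number of its eigenvalues with modulus greater than $1/n$. Then $\|M\|_*\le m+1$.

Inside the span of the corresponding eigenvectors, let $W$ be the subspace orthogonal to $u$ and $u'$. Its dimension $d$ is at least $m-2$. Condition (8) implies $\|\Pi_WMY\|\le\eta_i$, where $\Pi_W$ is the projector onto $W$. The Gaussian vector $\Pi_WMY$ has covariance at least $n^{-2}\mathrm{Id}$ on $W$. Bounding its density, we see that (8) has probability at most
$$(n\eta_i)^d\le e^{-(m-2)x_i/2}.$$
If $m>4+2(k+k')\log(4p)/x_i$, this is at most $e^{-x_i}(4p)^{-k-k'}$. Summing over all such pairs of pieces and over $i$ gives at most $4\sum_ie^{-x_i}\le e^{-2\ell}$. ∎

**Proof of Theorem 1.** Let $\Pi_S$ be the projector onto the span of $\mu$ and the columns of $X_S$. By the chi-square bound and a union bound, with probability at least $1-e^{-2\ell}$,
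$$\|\Pi_S\varepsilon\|^2\le C\big(|S|\log(4p)+\ell\big)\quad\text{for all }S.\tag{9}$$
Work on the event where (4), (9) and Propositions 8 and 10 all hold.

Fix $\lambda$ with $L_\lambda\le e^\ell$. Let $P$ come from the solution that defines $k=\mathrm{df}_\lambda$. Choose $a_i$ and $A_i$ as in Lemma 9, and put $k_i=\operatorname{tr}A_i$. Proposition 10 gives
$$|k-k_i|\le\|P-A_i\|_*\le5+\frac{2(k+k_i)\log(4p)}{x_i}\le5+\frac{k+k_i}{50}.$$
Hence $k_i\le2k+6$ and $k\le2k_0+6$. It follows that (6) holds with $A=P$ and
$$K=25(k+1)\log(4p).$$

We next bound $k_0$ by the loss. The vector $e=f_{a_0}(Y)-\mu$ lies in the span of $\mu$ and $k_0$ columns of $X$, and $\|e\|\le\sqrt{L_\lambda}+1$. By (9) and Proposition 8,
$$k_0=\langle\varepsilon,e\rangle-\delta(f_{a_0}-\mu)\le C\|e\|\sqrt{k_0\log(4p)+\ell}+C\sqrt{(\|e\|^2+k_0)\ell}+C\ell .$$
The arithmetic–geometric mean inequality gives $k_0\le C(L_\lambda\log(2p)+\ell)$. The same bound then holds for $k$.

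Consequently $K\le C\ell^2(1+L_\lambda)$ and $\log K\le C\log(\ell+L_\lambda)$. Lemma 9 now proves (a).

For (b), we may assume $L_{\hat\lambda}\ge1$. By (2) and (a),
$$\sqrt{L_{\hat\lambda}}-\sqrt{L_*}\le\frac{L_{\hat\lambda}-L_*}{\sqrt{L_{\hat\lambda}}}\le C\ell\log(\ell+L_{\hat\lambda}).$$
Since $\log x\le4x^{1/4}$, this implies $L_{\hat\lambda}\le C(L_*+\ell^4)$. We also know that $L_{\hat\lambda}\le C(n+\ell)$. Therefore $\log(\ell+L_{\hat\lambda})\le C\log(\ell+\min(L_*,n))$, which proves (b). ∎

## 5. Semialgebraic penalties

Assume that $J$ has size at most $N$, where $N\ge\max(n,2)$. We use three standard results of real algebraic geometry.

**(S1)** A semialgebraic map on a subset of $\mathbb R^n$ is $C^1$ on an open subset of $\mathbb R^n$ that contains almost all of its domain. The boundary of a semialgebraic set is null [5, Chapters 2 and 9].

**(S2)** A set defined by a Boolean combination of sign conditions on $s$ polynomials of degree at most $d$ in $k$ variables has at most $(Csd)^k$ connected components [2, Chapter 7]. The same bound then holds for its projections.

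**(S3)** Suppose a first-order formula over $\mathbb R$ has $O(1)$ quantifier blocks, and that its number of variables, number of polynomials and degrees are $N^{O(1)}$. Then the set it defines has at most $\exp(N^{O(1)})$ connected components. This follows from block quantifier elimination [2, Chapter 14] and (S2).

The next lemma combines the area formula with a count of solutions, in the spirit of Yomdin and Comte [19].

**Lemma 11.** *Let $G$ be a semialgebraic map from a subset of $\mathbb R^n$ to $\mathbb R^n$. Suppose that, for all coordinate sets $S,T$ with $|S|=|T|$, each set*
$$\{y:\ y_j=c_j\text{ for }j\notin S,\ \ G_T(y)=w\}\tag{10}$$
*has at most $D$ isolated points. Then, for all $i\ge0$ and $m\ge1$,*
$$\mathbb P\big(Y\in\operatorname{dom}G,\ \|G(Y)\|\le4\eta_i,\ s_m(\nabla G(Y))>1/n\big)\le D\eta_i^{m/2}.$$

*Proof.* Restrict to the open set given by (S1). If $s_m(\nabla G)>1/n$, the Cauchy–Binet formula shows that the squares of the $m\times m$ minors sum to more than $n^{-2m}$. There are at most $n^{2m}$ minors, so one of them has modulus greater than $n^{-2m}$.

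Fix $S$ and $T$ of size $m$, and fix the coordinates outside $S$. A solution of $G_T=w$ with $\det\partial_SG_T\ne0$ is an isolated point of (10). The area formula therefore gives
$$\int_{\|G\|\le4\eta_i}|\det\partial_SG_T|\,dy_S\le D(8\eta_i)^m .$$
The density of $Y_S$ is at most one. By Markov's inequality and a sum over $S$ and $T$, the probability is at most $D(8n^4\eta_i)^m\le D\eta_i^{m/2}$. ∎

**Proposition 12 (semialgebraic rigidity).** *With probability at least $1-e^{-2\ell}$, if $Y\in\Omega$, the following holds for all $i$ and all $a,b\in\Lambda$ with $\|f_a(Y)-f_b(Y)\|\le\eta_i$. Any limiting Jacobians $A$ of $f_a$ and $A'$ of $f_b$ at $Y$ satisfy*
$$\|A-A'\|_*\le C\Big(\frac{N\log N}{x_i}+\log N\Big).$$

*Proof.* **Step 1: parametrize the path by its residual.** Put $h_0(y)=y$. For $v>0$, put $h_v(y)=f_\lambda(y)$ whenever some $\lambda>0$ has $R_\lambda(y)=v$. By (1), this is well defined. By continuity in $\lambda$, the value $h_v(y)$ exists whenever $0\le v\le R_\lambda(y)$, and then
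$$\|f_\lambda(y)-h_v(y)\|^2\le R_\lambda(y)-v.\tag{11}$$

For $v>0$, the relation $z=h_v(y)$ says that there are $\lambda>0$, $\beta$ and $\xi\in\partial J(\beta)$ with
$$z=X\beta,\qquad X^\top(y-z)=\lambda\xi,\qquad\|y-z\|^2=v .$$
This description uses $O(N)$ variables and $O(N^2)$ polynomials of degree at most $N$. By (S2), every map $h_v-h_{v'}$ satisfies the hypothesis of Lemma 11 with $\log D=CN\log N$.

Let $\Gamma_j=\eta_j^2\mathbb Z\cap[0,9B^2]$, so that $|\Gamma_j|\le\eta_j^{-3}$. By (S1), almost surely each $h_v$ with $v\in\bigcup_j\Gamma_j$ is either undefined at $Y$ or $C^1$ near $Y$.

Put $m_j=\lceil28+2\log D/x_j\rceil$. There are at most $\eta_j^{-13}$ pairs $v,v'\in\Gamma_j\cup\Gamma_{j+1}$. By Lemma 11, except with probability $\eta_j$, every such pair defined at $Y$ satisfies
$$\|h_v(Y)-h_{v'}(Y)\|\le4\eta_j\quad\Longrightarrow\quad s_{m_j}\big(\nabla h_v(Y)-\nabla h_{v'}(Y)\big)\le1/n.\tag{12}$$

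**Step 2: control all parameters at a final scale.** Let $r$ be the first index with $x_r\ge N^c$, where $c\ge2$ is an absolute constant fixed below. Then $r\le C\log N$.

For $v\in\Gamma_r$, let $Z_v$ be the set of pairs $(y,\lambda)$, with $\lambda>0$, such that $y$ is interior to $\operatorname{dom}h_v$, both $f_\lambda$ and $h_v$ are differentiable at $y$, and
$$\|f_\lambda(y)-h_v(y)\|<\eta_r,\qquad s_{11}\big(\nabla f_\lambda(y)-\nabla h_v(y)\big)>1/n .$$
Differentiability can be written in its epsilon–delta form. The singular value condition can be written through the min–max principle. So $Z_v$ has a description of the kind required in (S3).

Let $E_v$ be the projection of $Z_v$ onto the $y$ coordinates. For $y\in E_v$, let $\alpha\le\alpha'\le\infty$ be the endpoints of the first connected component of $\{\lambda:(y,\lambda)\in Z_v\}$. Set
$$\lambda(y)=\tfrac12\big(\alpha+\min(\alpha',\alpha+1)\big),\qquad G(y)=f_{\lambda(y)}(y)-h_v(y).$$
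Then $(y,\lambda(y))\in Z_v$. This selection adds only $O(1)$ quantifier blocks. By (S3), the sets (10) for $G$ have at most $\exp(N^c)$ isolated points, for an absolute constant $c$. The number $\eta_r$ enters the formula only as a coefficient, so this choice of $c$ does not depend on $r$.

At almost every $y\in E_v$, both $\lambda(\cdot)$ and $G$ are $C^1$. If $\zeta\perp\nabla\lambda(y)$, then $\lambda(y+t\zeta)=\lambda(y)+o(t)$. Since $f_\lambda(y)$ is locally Lipschitz in $(y,\lambda)$, it follows that
$$\nabla G(y)\zeta=\big((\nabla f_\lambda)(y)\big|_{\lambda=\lambda(y)}-\nabla h_v(y)\big)\zeta .$$
These two matrices thus differ by a matrix of rank at most one. Hence $s_{10}(\nabla G(y))>1/n$, and Lemma 11 gives
$$\mathbb P(Y\in E_v)\le e^{N^c}\eta_r^5\le\eta_r^4 .$$
By (S1), the closure of $E_v$ has the same probability. So, except with probability $\eta_r$, the point $Y$ lies outside the closures of all the sets $E_v$, $v\in\Gamma_r$.

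On this event, we can pass to the limit along differentiability points $y_k\to Y$. For every $\lambda>0$, every limiting Jacobian $A$ of $f_\lambda$ at $Y$, and every $v\in\Gamma_r$ with $h_v(Y)$ defined, we get
$$\|f_\lambda(Y)-h_v(Y)\|<\eta_r\quad\Longrightarrow\quad s_{11}\big(A-\nabla h_v(Y)\big)\le1/n.\tag{13}$$

**Step 3: add up the ranks.** The exceptional events above have total probability at most $2\sum_j\eta_j\le e^{-2\ell}$. Work outside them. It suffices to treat $i\le r$: for $i>r$, the case $i=r$ already gives the bound $C\log N$.

For $\lambda\in\Lambda$, let $v_j(\lambda)$ be the largest element of $\Gamma_j$ not exceeding $R_\lambda(Y)$. By (11),
$$\|f_\lambda(Y)-h_{v_j(\lambda)}(Y)\|<\eta_j .$$
Join $A$ to $A'$ through the following matrices, all evaluated at $Y$:
$$A,\ \nabla h_{v_r(a)},\ \dots,\ \nabla h_{v_i(a)},\ \nabla h_{v_i(b)},\ \dots,\ \nabla h_{v_r(b)},\ A' .$$
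The two end steps satisfy (13), and all the other steps satisfy (12). Each step is therefore a low-rank matrix plus a matrix of operator norm at most $1/n$. Summing, we obtain $A-A'=M_1+M_2$ with $s_1(M_2)\le(2r+3)/n$ and
$$\operatorname{rank}M_1\le20+3\sum_{j=i}^rm_j\le C\Big(\frac{N\log N}{x_i}+r+1\Big).$$
Since $s_1(A-A')\le1$, it follows that $\|A-A'\|_*\le\operatorname{rank}M_1+2r+3$. ∎

**Proof of Theorem 2.** Work on the event where (4) and Propositions 8 and 12 hold. For each $\lambda\in\Lambda$, let $A$ be the limiting Jacobian that defines $\mathrm{df}_\lambda$. By Proposition 12, condition (6) holds with $K=CN\log N$. Since $\operatorname{tr}A_0\le n$, Lemma 9 gives
$$|\Delta_\lambda|\le C\big(\rho+\sqrt{\ell L_\lambda}\big).$$
The oracle inequality follows from (2) and the bound $L_{\hat\lambda}\le C(n+\ell)$. ∎

**Proof of Corollary 4.** We have $\mathbb E(L_{\hat\lambda}-\mathrm{SURE}_{\hat\lambda})=-\mathbb E\Delta_{\hat\lambda}$. Take $\ell$ to be the smallest value allowed in the relevant theorem.

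On the good event, both $L_{\hat\lambda}-L_*$ and $|\Delta_{\hat\lambda}|$ are at most $C(\ell^2\sqrt{L_*}+\ell^4)$ for the Lasso, and at most $C\rho$ in the semialgebraic case. By (2), both are always at most $C(n+\|\varepsilon\|^2)$. By the Cauchy–Schwarz inequality, the bad event therefore contributes at most $Cne^{-\ell/2}\le C$. Finally, $\mathbb E\sqrt{L_*}\le\sqrt{\mathbb EL_*}$. ∎

## 6. Proof of Theorem 3

Let $X$ consist of the first $m$ columns of $\mathrm{Id}_n$. The remaining coordinates of $Y$ add a constant to SURE, so we may take $n=m$.

**The penalty.** Put $q=10^m$ and $\tau=1/(2qm)$. On the interval $[-2^{6m}\tau,2^{6m}\tau]$, let $\vartheta$ be the piecewise linear interpolant of $x^2/2$ at the points of $\tau\mathbb Z$. This interval contains $[-m-1,m+1]$. Outside it, let $\vartheta(x)=x^2/2$. Define
$$J(\beta)=\sum_{i=1}^m\vartheta(\beta_i).$$
This function is convex and coercive.

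The index of an interpolation cell can be encoded by $6m+1$ variables satisfying $b^2=b$. Given the index, the corresponding part of the graph of $\partial\vartheta$ is described by $O(1)$ linear conditions. So $J$ has size $O(m^2)$.

Since $\vartheta$ has a kink at zero, $f_\lambda(Y)=0$ for large $\lambda$. Hence $L_*=0$.

Write $u=1/(1+\lambda)$. Every subgradient of $\vartheta$ at $x$ is within $\tau/2$ of $x$. Therefore
$$\|f_\lambda(y)-uy\|_\infty\le\tau/2.\tag{14}$$
At an interior node $j\tau$, the subdifferential is $[j\tau-\tau/2,\ j\tau+\tau/2]$. It follows that $f_\lambda$ is constant near $y$ whenever
$$\|y\|_\infty\le m\qquad\text{and}\qquad\operatorname{dist}(uy_i/\tau,\mathbb Z)<(1-u)/2\ \text{ for all }i.\tag{15}$$

**Some parameter has zero divergence.** Let $T=3^m$ and $u_j=(q+j)/(2q)$ for $1\le j\le T$. Then $u_j\in(1/2,3/5)$ and $u_jY_i/\tau=(q+j)mY_i$. Let $\chi$ be the indicator of $\{\theta:\operatorname{dist}(\theta,\mathbb Z)<1/5\}$, and put
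$$Z=\sum_{j=1}^T\prod_{i=1}^m\chi\big((q+j)\theta_i\big),\qquad\theta_i=mY_i\bmod1 .$$
We show that $\mathbb P(Z>0)\to1$.

The density of $\theta_i$ has Fourier coefficients $e^{-2\pi^2m^2k^2}$. So the law of $(\theta_1,\dots,\theta_m)$ is within $o(1)$ of the uniform law in total variation, and we may assume that it is uniform. Then
$$\mathbb EZ=T(2/5)^m=(6/5)^m .$$

The Fourier coefficients of $\chi$ satisfy $c_0=2/5$ and $|c_k|\le1/(\pi|k|)$ for $k\neq0$. For distinct $a,b\in\{q+1,\dots,q+T\}$, the greatest common divisor $d$ is at most $T$. Hence
$$\mathbb E\,\chi(a\theta_1)\chi(b\theta_1)=\sum_{k\in\mathbb Z}c_{kb/d}\,c_{-ka/d}\le\frac4{25}+\frac{d^2}{3ab}\le\frac4{25}+0.09^m .$$
By independence of the coordinates,
$$\mathbb EZ^2\le\mathbb EZ+(\mathbb EZ)^2\,(1+7\cdot0.09^m)^m=(1+o(1))(\mathbb EZ)^2 .$$
So $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\to1$.

**SURE overfits.** With probability tending to one, (15) holds at $Y$ for some $u_j>1/2$. The corresponding parameter has zero divergence. Compare its SURE with that of $\hat\lambda$. Using $\mathrm{df}_{\hat\lambda}\ge0$ and (14), we get
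$$\|Y-f_{\hat\lambda}(Y)\|\le\tfrac12\|Y\|+2 .$$
Thus $\sqrt{L_{\hat\lambda}}=\|f_{\hat\lambda}(Y)\|\ge\frac12\|Y\|-2$. Since $\|Y\|^2/m\to1$ in probability, $L_{\hat\lambda}\ge m/5$ with probability tending to one. ∎

## 7. Scope

The results concern Gaussian noise of known variance, the squared-error data term, and prediction loss. They do not cover the more general data terms in [18]. Theorem 3 shows that the power of $N$ in Theorem 2 is optimal. I do not claim that the logarithmic factors in either upper bound are optimal.
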